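# JetEDMD without oversampling: sharp rates from a Runge–Walsh theorem for random nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishikawa, Hashimoto, Ikeda and Kawahara proved that JetEDMD converges when the number of samples $N$ tends to infinity before the degree $n$. The known finite-sample version needs $N$ exponential in $n$. We prove convergence for every $N\ge\binom{n+d}{d}$, the whole range in which the algorithm is specified. At $N=\binom{n+d}{d}$ we find the exact exponential rate on natural classes of locally analytic maps, and we show that no algorithm does better with the same data. The main tool is an asymptotic formula for the Lagrange polynomials of i.i.d. nodes in $\mathbb R^d$, expressed through the solution of a complex Monge–Ampère equation.

## 1. Introduction

### 1.1 The estimator

Let $\mathcal P_n$ be the complex polynomials of total degree at most $n$ in $d$ variables, and let $r_n=\dim\mathcal P_n=\binom{n+d}{d}$. Let $H$ be the reproducing kernel Hilbert space of
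$$\mathsf k(x,y)=e^{(x-b)\cdot(y-b)/\sigma^2}\quad\text{or}\quad \mathsf k(x,y)=e^{-|x-y|^2/2\sigma^2}.$$
Fix $p\in\mathbb R^d$. The function $w=\mathsf k(p,\cdot)/\sqrt{\mathsf k(p,p)}$ is entire and has no zeros, and the functions
$$e_\alpha(x)=w(x)\,\frac{(x-p)^\alpha}{\sigma^{|\alpha|}\sqrt{\alpha!}}$$
form an orthonormal basis of $H$ [IHIK, §6.2]. Put $V_m=\operatorname{span}\{e_\alpha:|\alpha|\le m\}$.

All maps $f:\mathbb R^d\to\mathbb R^d$ below fix $p$ and are smooth near $p$. The Koopman operator is $C_fh=h\circ f$. Let $x_1,x_2,\dots$ be i.i.d. with a law $\mu$ whose support $K$ is compact. For $m\le n$ and $N\ge r_n$, the JetEDMD matrix $\widehat{\mathbf C}_{m,n,N}$ is the leading $r_m\times r_m$ block of
$$\big(e_\alpha(f(x_i))\big)_{|\alpha|\le n,\,i\le N}\ \big(e_\alpha(x_i)\big)_{|\alpha|\le n,\,i\le N}^{\dagger}.$$
Its target $\mathbf C_m=\mathbf C_m(f)$ represents the push-forward by $f$ on the dual of the $m$-jets at $p$. If $C_f$ is densely defined, this is the matrix of $C_f^*|_{V_m}$.

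To describe both matrices, set
$$g_\beta=\frac{e_\beta\circ f}{w},\qquad J_mg=\Big(\frac{\sigma^{|\alpha|}\partial^\alpha g(p)}{\sqrt{\alpha!}}\Big)_{|\alpha|\le m}.$$
Let $\Pi g\in\mathcal P_n$ minimize $\sum_{i\le N}w(x_i)^2|g(x_i)-\Pi g(x_i)|^2$. This minimizer is almost surely unique. Then
$$\text{row $\beta$ of }\mathbf C_m=J_mg_\beta,\qquad \text{row $\beta$ of }\widehat{\mathbf C}_{m,n,N}=J_m\Pi g_\beta .\tag{1}$$

### 1.2 Previous results

Suppose that $V_m\subset\operatorname{Dom}C_f$ for all $m$, and that $\mu$ has a density bounded away from zero on a box $\mathcal R=\prod[c_i-s_i,c_i+s_i]$. Put $B_1=\max_K|x-p|$ and $B_2=1+\max_i|c_i-p_i|/s_i$. The main theorem of [IHIK] (Theorems 1.4 and 6.13) states that, almost surely,
$$\limsup_{N\to\infty}\|\widehat{\mathbf C}_{m,n,N}-\mathbf C_m\|_F\le \frac{Cn^{m+d}}{\sqrt{(n+1)!}}\Big(\frac{2B_1B_2}{\sigma}\Big)^n.\tag{2}$$

The strongest later result for this estimator that I know is due to Ishikawa [I]. He proves geometric convergence when $f$ is holomorphic on a sufficiently large complex neighbourhood of $K$. His finite-sample bounds require
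$$N\ge 4L_\mu^{4n}r_n^2\lambda_n^{-2}\log(2/\delta),$$
where $\delta$ is the failure probability, $L_\mu\ge1$, and $\lambda_n$ is the least eigenvalue of the moment matrix of $\mu$. This is exponential in $n$, so a geometric rate in $n$ becomes only a power of $N$.

Mauroy and Mezić [MM] analyse a different estimator of the same matrix. Fassler et al. [FMBB] obtain super-polynomial $L^2$ rates for EDMD from least-squares theory. That theory [CDL] requires at least logarithmic oversampling. Chkifa and Dolbeault [CD] reach $N=r_n$ in least squares, but with specially designed, dependent nodes.

For exactly $r_n$ i.i.d. nodes, interpolation is almost surely unisolvent [DSV]. Berman (see [B]) relates the mean logarithm of the Vandermonde determinant to the Monge–Ampère equation. I know of no earlier bound of the form $C^n$ for the Lebesgue constant of such nodes when $d\ge2$.

### 1.3 New results

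Call a compactly supported probability measure on $\mathbb R^d$ *admissible* if it has a density in $L^q$ for some $q>1$. No lower bound on the density is required.

An admissible $\mu$ has a *potential*: a continuous plurisubharmonic (psh) function $u=u_\mu$ on $\mathbb C^d$, unique up to a constant, such that
$$(dd^cu)^d=\mu,\qquad u(z)=\log(1+|z|)+O(1).$$
Here $dd^c$ is normalized so that this growth corresponds to total mass one. For $d=1$, $u(z)=\int\log|z-x|\,d\mu(x)$.

For a class $\mathcal F$ of maps, the best error obtainable from the first $r_n$ samples is
$$\mathcal E_n(\mathcal F)=\inf_{\mathcal A}\sup_{f\in\mathcal F}\|\mathcal A(f(x_1),\dots,f(x_{r_n}))-\mathbf C_m(f)\|_F.$$
The rule $\mathcal A$ is arbitrary and may depend on the nodes.

**Theorem A (every $N\ge r_n$).** Let $\mu$ be admissible.

(a) There are $R$ and $n_0$, depending only on $\mu,p,\mathsf k$, such that for $n\ge n_0$, with probability at least $1-4e^{-n^{1/3}}$,
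$$\|\widehat{\mathbf C}_{m,n,N}-\mathbf C_m\|_F\le\|C_f|_{V_m}\|_{\rm op}\,\sqrt{m!}\,\frac{R^n}{\sqrt{n!}}$$
simultaneously for all $N\ge r_n$, all $m\le n$, and all $f$ with $V_m\subset\operatorname{Dom}C_f$.

(b) Take the exponential kernel with $b=p$, and fix $m\ge1$. Let $\mathcal G$ be the class of polynomial maps with $\|C_f|_{V_m}\|_{\rm op}\le2$. There is $c>0$ such that, almost surely, $\mathcal E_n(\mathcal G)\ge c^n/\sqrt{n!}$ for all large $n$.

Thus at $N=r_n$, the worst-case error of JetEDMD on $\mathcal G$ and the best possible error are both
$$\exp\Big(-\tfrac1{2d}(d!\,N)^{1/d}\log N+O(N^{1/d})\Big).$$

Next we drop the domain condition. For $t>u(p)$ let $D_t=\{z\in\mathbb C^d:u(z)<t\}$. Fix $A>0$. Let $\mathcal F_t$ consist of the maps $f$ that satisfy $|f-p|\le A$ on $K$ and agree on $D_t\cap\mathbb R^d$ with a holomorphic map on $D_t$ obeying the same bound. We do not require $K\subset D_t$.

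**Theorem B (exact rate and optimality).** Let $\mu$ be admissible, $m\ge1$ and $t>u(p)$. Almost surely,
$$\lim_{n\to\infty}\Big(\sup_{f\in\mathcal F_t}\|\widehat{\mathbf C}_{m,n,r_n}-\mathbf C_m\|_F\Big)^{1/n}=\lim_{n\to\infty}\mathcal E_n(\mathcal F_t)^{1/n}=e^{u(p)-t}.$$

Oversampling by a constant factor removes the $L^q$ hypothesis, improves the explicit base in (2), and covers all real-analytic maps.

**Theorem C (proportional oversampling).** Let $\mu$ have a compactly supported density that is positive almost everywhere on the box $\mathcal R$. Fix $m$.

(a) Let $R>B_1\max(1,2B_2-2)/\sigma$. There is $\kappa$ such that, almost surely, for all large $n$, all $N\ge\kappa r_n$ and all $f$ with $V_m\subset\operatorname{Dom}C_f$,
$$\|\widehat{\mathbf C}_{m,n,N}-\mathbf C_m\|_F\le\|C_f|_{V_m}\|_{\rm op}\,R^n/\sqrt{(n+1)!}.$$

(b) Let $p\in\mathcal R$ and let $f$ be real-analytic near $K$. There are $\kappa,c>0$ such that, almost surely, the error is at most $e^{-cn}$ for all large $n$ and all $N\ge\kappa r_n$.

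Part (b) applies to flow maps of analytic vector fields, for which [IHIK, §7.1] notes that its hypothesis is unverified.

Theorems A and B rest on the following result.

**Theorem D (interpolation at random nodes).** Let $\mu$ be admissible.

(a) For each $\varepsilon>0$ there is $n_0$ with the following property. Let $n\ge n_0$, and let $W\subset\mathcal P_n$ be a fixed subspace of dimension $M\in\{r_n-1,r_n\}$. With probability at least $1-2e^{-n^{1/3}}$,
$$\sup_{\mathbb C^d}|P|e^{-nu}\le e^{\varepsilon n}\max_{i\le M}|P(x_i)|e^{-nu(x_i)}\qquad\text{for all }P\in W.$$

(b) Let $\ell_{n,i}\in\mathcal P_n$ be the Lagrange polynomials of $x_1,\dots,x_{r_n}$. For each $z\in\mathbb C^d$, almost surely,
$$\max_{i\le r_n}\Big|\tfrac1n\log|\ell_{n,i}(z)|-u(z)+u(x_i)\Big|\to0.$$

(c) Almost surely, the $n$-th root of the Lebesgue constant $\max_K\sum_i|\ell_{n,i}|$ tends to $\exp(\max_Ku-\min_Ku)$.

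For example, the product arcsine law on $[-1,1]^d$ has $u=\max_i\log|z_i+\sqrt{z_i^2-1}|$. Its Lebesgue constants are therefore subexponential, and the sets $D_t$ are Bernstein polyellipses.

For $d=1$, statements of this kind belong to the classical Runge–Walsh theory and come from the product formula for $\ell_{n,i}$. There is no such formula for $d\ge2$.

All results concern exact data and exact arithmetic, as does (2). The threshold $n_0$ is not explicit, and $R$ in Theorem A is not optimized.

**Method.** Section 4 shows that the nodes, together with any one ball, control all polynomials. Section 5 removes the ball. A polynomial that violates Theorem D must almost vanish to high order somewhere. Imposing that vanishing lowers the dimension and so creates oversampling, and we iterate over dyadic orders of vanishing. This is in the spirit of Rudelson and Vershynin's treatment of compressible vectors [RV] and of Kołodziej's iteration [Ko].

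## 2. Tools from pluripotential theory

Normalize potentials by $\sup\big(u_\nu-\frac12\log(1+|z|^2)\big)=0$. In (P1)–(P4), $\mu$ and $\nu$ are admissible.

**(P1) Existence and regularity** ([V], applied to $\mathbb{RP}^d\subset\mathbb{CP}^d$). The potential $u_\nu$ exists, and $u_\nu-\frac12\log(1+|z|^2)$ is Hölder continuous on $\mathbb{CP}^d$. Hence $|u_\nu(z)-u_\nu(z')|\le C|z-z'|^a$ on $\mathbb C^d$ for some $a\in(0,\frac12]$.

**(P2) Domination** [BT]. If $\psi$ is psh, $\psi\le\log(1+|z|)+O(1)$, and $\psi\le u_\nu$ holds $\nu$-almost everywhere, then $\psi\le u_\nu$ on $\mathbb C^d$.

**(P3) Stability.** Among probability measures $\nu\le2\mu$, we have $\sup|u_\nu-u_\mu|\to0$ as $\|\nu-\mu\|_{TV}\to0$.

Indeed, a measure with a Hölder potential satisfies $\mu\le C\operatorname{Cap}^2$, where $\operatorname{Cap}$ is the Monge–Ampère capacity on $\mathbb{CP}^d$ [DNS]. For two measures obeying a common bound of this form, [GZ, Theorem 4.1] gives $\sup|u_\nu-u_\mu|\le C'\|\nu-\mu\|_{TV}^{\tau}$ with $\tau>0$.

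**(P4) Fekete points** [BBW]. Let $\xi_1,\dots,\xi_{r_n}\in\operatorname{supp}\nu$ maximize $|\det(\xi_i^\alpha)|\prod_ie^{-nu_\nu(\xi_i)}$. Their empirical measures converge weakly to the Monge–Ampère measure of the weighted extremal function. By (P2) that function is $u_\nu$, so the limit is $\nu$.

**(P5) Hörmander's estimate** [H, Theorem 4.4.2]. Let $\varphi$ be psh on $\mathbb C^d$, and let $\omega$ be a $\bar\partial$-closed $(0,1)$-form with $\int|\omega|^2e^{-\varphi}<\infty$. Then $\bar\partial v=\omega$ has a solution with
$$\int|v|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int|\omega|^2e^{-\varphi}.$$

**Notation.** Except in the proof of Theorem C, $\mu$ is admissible. We write $u=u_\mu$, let $a$ be its exponent in (P1), and let $q'$ be the exponent conjugate to $q$. Balls $B(z,h)$ lie in $\mathbb C^d$. Constants $C,c>0$ never depend on $n$. With $n$ understood, put
$$\|g\|_S=\sup_S|g|e^{-nu},\qquad\|g\|=\|g\|_{\mathbb C^d},\qquad \Lambda(W,X)=\sup_{0\ne P\in W}\frac{\|P\|}{\|P\|_X}.$$
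By (P2), $\|P\|=\|P\|_K$ for $P\in\mathcal P_n$. Let $W_{z,j}\subset\mathcal P_n$ consist of the polynomials whose derivatives of order at most $j$ vanish at $z$. For $j\le n$ its codimension is $r_j$.

## 3. Three lemmas

The first lemma is a sample-compression argument in the sense of Littlestone and Warmuth [LW].

**Lemma 1.** Let $W\subset\mathcal P_n$ have dimension $s\ge1$, and let $X$ consist of $M\ge s$ i.i.d. points with law $\mu$. Put $k=M-s+1$ and let $0<\gamma<1$. With probability at least $1-\binom Mk\gamma^k$, there is $P\in W$ with
$$\|P\|_X=1,\qquad\Lambda(W,X)\le s\|P\|,\qquad\mu\{|P|e^{-nu}\le1\}\ge\gamma.$$

*Proof.* A nonzero polynomial vanishes on a $\mu$-null set. By induction, almost surely every $s$ of the points are unisolvent for $W$.

Choose $s$ of the points that maximize the modulus of the evaluation determinant weighted by $e^{-nu}$. Let $P_1,\dots,P_s\in W$ be the basis dual to these weighted evaluations. Cramer's rule gives $\|P_i\|_X=1$. Expanding in this basis gives $\Lambda(W,X)\le s\max_i\|P_i\|$. Let $P$ attain the maximum. It vanishes at $s-1$ sample points.

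Now fix a set $I$ of $s-1$ indices and condition on the corresponding points. They determine, up to a scalar, a nonzero $P_I\in W$ that vanishes on them. Let $G=|P_I|e^{-nu}$ and $F(t)=\mu\{G\le t\}$. If $F(\|P_I\|_X)<\gamma$, then $F(G(x_i))<\gamma$ at each of the $k$ remaining points. These $k$ events are independent, and each has probability at most $\gamma$. Sum over the $\binom Mk$ choices of $I$. ∎

For $0<\eta<1$ and $M\ge\kappa s$ with $\kappa=\kappa(\eta)$ large,
$$\binom M{s-1}(1-\eta)^{M-s+1}\le(e\kappa)^{M/\kappa}e^{-\eta M/2}\le e^{-\eta M/4}.\tag{3}$$

**Corollary 2.** For every $\varepsilon>0$ there are $\kappa,c>0$ such that, in Lemma 1, $M\ge\kappa s$ implies $\Lambda(W,X)\le se^{\varepsilon n}$ with probability at least $1-e^{-cM}$.

*Proof.* By (P3), there is $\eta\in(0,\frac12)$ such that $\mu(E)\ge1-\eta$ implies $|u_{\mu(\cdot|E)}-u|\le\varepsilon/2$. For such $E$, (P2) gives $\|P\|\le e^{\varepsilon n}\|P\|_E$ for all $P\in\mathcal P_n$. Apply Lemma 1 with $\gamma=1-\eta$, and use (3). ∎

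**Lemma 3 (smallness on a complex ball).** Let $0<\gamma<1$ and $h=\gamma^{(q'+1)/a}$. If $P\in\mathcal P_n$ and $\mu\{|P|e^{-nu}\le1\}\ge\gamma$, then some $x\in K$ satisfies
$$\|P\|_{B(x,2h)}\le e^{Cn\gamma}.$$
Here $C$ depends only on $\mu$.

*Proof.* Let $\psi\not\equiv-\infty$ be subharmonic on $\mathbb C$ with $\psi\le n\log(1+|\cdot|)+O(1)$. Its Riesz representation is
$$\psi(\zeta)=\text{const}+\int\log\frac{|\zeta-y|}{1+|y|}\,d\lambda(y),\qquad\lambda(\mathbb C)\le n.$$
Since $\log(1+s)\le\sqrt s$, for any bounded real interval $I$,
$$\int_I\Big(\max_{|\zeta|\le2h}\psi(t+\zeta)-\psi(t)\Big)dt\le\int\!\!\int_I\Big(\frac{2h}{|t-y|}\Big)^{1/2}dt\,d\lambda(y)\le C_I\,n\sqrt h.\tag{4}$$

Assume $P\ne0$. For $0\le k\le d$, define the psh function
$$\psi_k(z)=\log\max\{|P(z+\zeta)|:\ |\zeta_i|\le2h\text{ for }i\le k,\ \zeta_i=0\text{ for }i>k\}.$$
Let $Q\supset K$ be a real cube. Apply (4) to $\psi_{k-1}$ in the $k$-th variable, integrate over the other variables, and sum over $k$. This gives
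$$\int_Q(\psi_d-\log|P|)\,dx\le Cn\sqrt h,$$
and the integrand is nonnegative.

By Hölder's inequality, $E=\{x\in K:|P(x)|e^{-nu(x)}\le1\}$ has Lebesgue measure at least $c\gamma^{q'}$. Also $\sqrt h\le h^a=\gamma^{q'+1}$. Hence some $x\in E$ has $\psi_d(x)\le nu(x)+Cn\gamma$. Finally, $u$ varies by at most $Ch^a\le C\gamma$ on $B(x,2h)$. ∎

The next lemma uses the standard Hörmander–Bombieri singular weight.

**Lemma 4 (prescribing jets).** Let $0\le j\le n-d$ and $0<h\le1$.

(a) Let $\Omega\subset\mathbb C^d$ be bounded and open. Let $\chi\in C_c^\infty(\Omega)$ equal $1$ on $B(z,h/2)$, and let $g$ be holomorphic near $\operatorname{supp}\chi$. There is $T\in\mathcal P_n$ with the same $j$-jet at $z$ as $g$ and
$$\int_\Omega|\chi g-T|^2e^{-2nu}\le(C_\Omega/h)^{2(j+d)}\int|g\,\bar\partial\chi|^2e^{-2nu}.$$

(b) Let $P\in\mathcal P_n$ and let $z$ lie in a fixed bounded set. There is $T\in\mathcal P_n$ with $P-T\in W_{z,j}$ and
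$$\|T\|\le(C/h)^{j+2d+1}e^{Cnh^a}\|P\|_{B(z,h)}.$$

The constants do not depend on $j$ or $h$.

*Proof.* (a) Apply (P5) with $\omega=g\bar\partial\chi$ and
$$\varphi(\zeta)=2(n-j-d)u(\zeta)+2(j+d)\log|\zeta-z|.$$
Then $T=\chi g-v$ is entire, and $|T|^2|\zeta|^{-2n-4}$ is integrable near infinity. Expanding $T$ into homogeneous polynomials shows $\deg T<n+2-d$, so $T\in\mathcal P_n$.

Near $z$, the function $v$ is holomorphic and $|v|^2|\zeta-z|^{-2(j+d)}$ is integrable. Hence the $j$-jet of $v$ at $z$ vanishes.

The ratio $e^{-\varphi}/e^{-2nu}$ is at least $C^{-2(j+d)}$ on $\Omega$ and at most $(C/h)^{2(j+d)}$ on $\operatorname{supp}\bar\partial\chi$. This gives the estimate.

(b) Use (a) with $g=P$ and a cutoff $0\le\chi\le1$ supported in $B(z,h)$ with $|\bar\partial\chi|\le C/h$. Choose $\Omega$ to contain the $1$-neighbourhoods of $K$ and of the given bounded set. Then
$$\int_\Omega|T|^2e^{-2nu}\le(C/h)^{2(j+d+1)}\|P\|^2_{B(z,h)}.$$
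Apply the sub-mean inequality to $|T|^2$ on $B(x,h)$ for $x\in K$. Then use (P1) and $\|T\|=\|T\|_K$. ∎

## 4. The nodes and one ball control all polynomials

In Sections 4 and 5, $N=r_n$.

**Lemma 5.** Let $\nu$ be admissible and $\varepsilon,\delta>0$. Let $Y$ consist of $N$ i.i.d. points with law $\nu$. For large $n$, with probability at least $1-e^{-\delta^2N/2}$, there is a subspace $U=U(Y)\subset\mathcal P_n$ such that $\dim U\le\delta N$ and
$$\min_{P'\in U}\|P-P'\|\le Ne^{\varepsilon n}\|P\|_Y\qquad\text{for all }P\in\mathcal P_n.$$
In this lemma the norms are formed with $v=u_\nu$ in place of $u$.

*Proof.* Take the Fekete points $\xi=(\xi_i)$ of (P4). Define $Q_j\in\mathcal P_n$ by $Q_j(\xi_i)e^{-nv(\xi_i)}=\delta_{ij}$. Maximality and (P2) give $\|Q_j\|=1$.

For $y\in(\mathbb R^d)^N$ let $\mathbf A(y)=(Q_j(y_i)e^{-nv(y_i)})_{i,j}$. Let $D(y)$ count its singular values below $e^{-\varepsilon n}$. All its singular values are at most $N$, so
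$$\log|\det\mathbf A(y)|\le N\log N-\varepsilon nD(y).\tag{5}$$
The function $D$ is symmetric in the points. Changing one point is a rank-one perturbation and changes $D$ by at most $1$. We show that $\mathbb ED(Y)=o(N)$.

*Step 1: perturbed Fekete points.* Let $\Gamma\in(\mathbb R^d)^N$ have independent standard Cauchy coordinates, and fix $h>0$. For a standard Cauchy variable $\Gamma_0$, real $t$ and complex $\zeta$, the Poisson formula gives
$$\mathbb E\log|t+h\Gamma_0-\zeta|=\log\big|t-\operatorname{Re}\zeta+i(h+|\operatorname{Im}\zeta|)\big|\ge\log|t-\zeta|.$$
Factoring in one variable at a time, we get $\mathbb E\log|F(\xi+h\Gamma)|\ge\log|F(\xi)|$ for every polynomial $F$ in $Nd$ variables. Fubini's theorem applies because the positive parts are integrable.

Take $F(y)=\det(Q_j(y_i))$, and let $a'\le\frac12$ be the Hölder exponent of $v$. Since $\det\mathbf A(\xi)=1$ and $\mathbb E|\Gamma_0|^{a'}<\infty$,
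$$\mathbb E\log|\det\mathbf A(\xi+h\Gamma)|\ge-CnNh^{a'}.$$
By (5), $\mathbb ED(\xi+h\Gamma)\le CNh^{a'}/\varepsilon+o(N)$, with $C$ independent of $h$.

*Step 2: comparison with $Y$.* Take $\Gamma$ independent of $Y$. The empirical measures of $\xi$ and of $Y$ both converge to $\nu$ and live on a fixed compact set. Their Wasserstein distance therefore tends to zero in mean. So there is a permutation $\pi$, depending on $Y$, with
$$\mathbb E\sum_i|y_i-\xi_{\pi(i)}|=o(N).$$
Given $Y$, the laws of $y_i+h\Gamma_i$ and $\xi_{\pi(i)}+h\Gamma_i$ differ in total variation by at most $C|y_i-\xi_{\pi(i)}|/h$. Coupling them independently for each $i$ gives
$$\mathbb ED(Y+h\Gamma)\le\mathbb ED(\xi+h\Gamma)+o(N).$$

The points of $Y+h\Gamma$ are i.i.d. with some law $\nu_h$. A second coupling gives $\mathbb ED(Y)\le\mathbb ED(Y+h\Gamma)+N\|\nu_h-\nu\|_{TV}$. Thus
$$\limsup_{n\to\infty}\mathbb ED(Y)/N\le Ch^{a'}/\varepsilon+\|\nu_h-\nu\|_{TV}.$$
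Since $\nu$ has a density, the right side tends to zero as $h\to0$.

*Step 3: conclusion.* By McDiarmid's bounded-differences inequality, $\mathbb P(D(Y)>\delta N)\le e^{-\delta^2N/2}$ for large $n$.

Identify $P=\sum c_jQ_j$ with $c\in\mathbb C^N$. Let $U$ be spanned by the right singular vectors of $\mathbf A(Y)$ counted by $D(Y)$. Write $c=c'+c''$ with $c'\in U$ and $c''\perp U$. Then
$$\Big\|\sum c''_jQ_j\Big\|\le\sqrt N|c''|\le\sqrt Ne^{\varepsilon n}|\mathbf A(Y)c|\le Ne^{\varepsilon n}\|P\|_Y.\qquad∎$$

**Proposition 6.** Let $B$ be a ball with $\mu(B)>0$, let $\varepsilon>0$, and let $X=\{x_1,\dots,x_{N-1}\}$. For large $n$, with probability at least $1-e^{-cN}$,
$$\|P\|\le e^{\varepsilon n}\max(\|P\|_X,\|P\|_B)\qquad\text{for all }P\in\mathcal P_n.$$

*Proof.* By (P3), we can choose $0<\eta<\mu(B)$ so that $\nu=(1-\eta)\mu+\eta\,\mu(\cdot|B)$ satisfies $|u_\nu-u|\le\varepsilon$.

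Build an i.i.d. sample $Y$ of size $N$ from $\nu$ by independent coin tosses. At each step, with probability $1-\eta$, take the next unused point of $x_1,x_2,\dots$. Otherwise take a fresh point from $\mu(\cdot|B)$.

By Hoeffding's inequality, with probability at least $1-e^{-cN}$ the coins select only points $x_i$ with $i\le(1-\eta/2)N$. On this event $Y\subset X\cup B$. Moreover, conditionally on the coins and on $Y$, the set
$$X'=\{x_i:(1-\eta/2)N<i\le N-1\}$$
is then an i.i.d. sample from $\mu$ of size at least $\eta N/3$.

Take $\kappa$ from Corollary 2. Apply Lemma 5 with $\delta=\eta/(3\kappa)$. If $U\ne0$, apply Corollary 2 conditionally to $U$ and $X'$. Outside an event of probability at most $e^{-cN}$, every $P$ with $\max(\|P\|_X,\|P\|_B)\le1$ has an approximant $P'\in U$ with
$$\|P-P'\|\le Ne^{3\varepsilon n},\qquad\|P'\|\le Ne^{\varepsilon n}\|P'\|_{X'}\le Ne^{\varepsilon n}(1+Ne^{3\varepsilon n}).$$
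Hence $\|P\|\le3N^2e^{4\varepsilon n}\le e^{5\varepsilon n}$ for large $n$. Replace $\varepsilon$ by $\varepsilon/5$. ∎

## 5. Proof of Theorem D

### Part (a)

Let $X=\{x_1,\dots,x_M\}$. Fix $0<\theta\le\frac14$, to be chosen at the end, and let $n$ be large.

**Step 1: high order of vanishing.** We claim that, with probability at least $1-e^{-cN}$,
$$\Lambda(W_{z,j},X)\le e^{\varepsilon n}\qquad\text{for all }z\in K\text{ and }\theta n\le j<n.\tag{6}$$
Let $P\in W_{z,j}$ with $\|P\|=1$. The Schwarz lemma on $B(z,1)$ and (P1) give
$$\|P\|_{B(z,2\varrho)}\le e^{Cn}(2\varrho)^{\theta n}\le e^{-2\varepsilon n}$$
for a small fixed $\varrho=\varrho(\theta,\varepsilon)$.

Cover $K$ by finitely many open balls of radius $\varrho$ centred in $K$. Each has positive $\mu$-measure, so we may apply Proposition 6 to all of them. One of them lies in $B(z,2\varrho)$. Therefore $1\le e^{\varepsilon n}\max(\|P\|_X,e^{-2\varepsilon n})$, which proves (6).

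**Step 2: the scales.** Put $j_l=2^{l-1}\lceil\sqrt n\rceil$ for $l\ge1$. Let $L$ be the first index with $j_L\ge\theta n$. Then $L=O(\log n)$ and $j_L<2\theta n\le n-d$. Set
$$\gamma_0=\frac{e^{-n^{1/3}}}N,\qquad\gamma_l=e^{-2}\Big(\frac{j_l}n\Big)^d\quad(1\le l<L),\qquad h_l=\gamma_l^{(q'+1)/a}.$$
For large $n$ we have $h_0\le h_l$ for every $l$. Choose an $h_0$-net $Z\subset K$ with $|Z|\le Ch_0^{-d}\le e^{Cn^{1/3}}$. Define
$$\Lambda_0=\Lambda(W,X),\qquad\Lambda_l=\max_{z\in Z}\Lambda(W_{z,j_l},X)\quad(1\le l\le L).$$

Apply Lemma 1 to $W$ with $\gamma_0$. Here $k=1$, so the failure probability is at most $e^{-n^{1/3}}$.

Apply it also to $W_{z,j_l}$ with $\gamma_l$, for each $z\in Z$ and $1\le l<L$. Here
$$k=M-(N-r_{j_l})+1\ge r_{j_l}\ge\max\big(N(j_l/n)^d,\sqrt n\big).$$
Each failure probability is thus at most $(eN\gamma_l/k)^k\le e^{-k}\le e^{-\sqrt n}$.

Including (6), the total failure probability is at most
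$$e^{-n^{1/3}}+L|Z|e^{-\sqrt n}+e^{-cN}\le2e^{-n^{1/3}}.$$
Assume from now on that no failure occurs.

**Step 3: the recursion.** Let $0\le l<L$. Take the polynomial $P$ given by Lemma 1 for a space that attains $\Lambda_l$. Thus $\|P\|_X=1$ and $\Lambda_l\le N\|P\|$.

Lemma 3 gives a point $x\in K$. Choose $z\in Z$ within distance $h_l$ of $x$. Then $\|P\|_{B(z,h_l)}\le e^{Cn\gamma_l}$. Since $h_l^a\le\gamma_l$, Lemma 4(b) gives $T$ with $P-T\in W_{z,j_{l+1}}$ and
$$\|T\|\le S_l:=(C/h_l)^{j_{l+1}+2d+1}e^{Cn\gamma_l}.$$
Both $S_l$ and $\Lambda_{l+1}$ are at least $1$, so
$$\|P\|\le\|T\|+\Lambda_{l+1}\|P-T\|_X\le S_l+\Lambda_{l+1}(1+S_l)\le3S_l\Lambda_{l+1}.$$
Hence $\Lambda_l\le3NS_l\Lambda_{l+1}$.

**Step 4: summation.** Since $n\gamma_l\le j_{l+1}$, we have $\log S_l\le Cj_{l+1}\log(1/\gamma_l)$, where $C$ depends only on $\mu$. In particular $\log S_0=O(n^{5/6})$. The $j_l$ double at each step and $j_{L-1}<\theta n$, so
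$$\sum_{l=1}^{L-1}\log S_l\le C\sum_{l=1}^{L-1}j_l\log\frac{en}{j_l}\le Cn\sum_{i\ge0}\theta2^{-i}\log\frac{e2^i}{\theta}\le C'n\,\theta\log\frac e\theta.$$
The constant $C'$ does not depend on $\theta$. Also $L\log(3N)=O(\log^2n)$, and $\Lambda_L\le e^{\varepsilon n}$ by (6). Therefore
$$\log\Lambda_0\le\varepsilon n+C'n\theta\log(e/\theta)+o(n).$$
Choose $\theta$ with $C'\theta\log(e/\theta)\le\varepsilon$. Then $\Lambda_0\le e^{3\varepsilon n}$ for large $n$, which proves (a).

### Parts (b) and (c)

The failure probabilities in (a) remain summable after multiplication by $N+1$. So, almost surely, for all large $n$, (a) holds for $\mathcal P_n$, and it holds for $W_{z,0}$ with any one node omitted. The first case gives
$$|\ell_{n,i}(\zeta)|\le e^{n(u(\zeta)-u(x_i)+\varepsilon)}\qquad(\zeta\in\mathbb C^d,\ i\le N).\tag{7}$$

For the reverse inequality, apply Lemma 4(b) to the constant $e^{nu(z)}$, with $j=0$ and a small fixed $h$. For large $n$ this gives $\Phi\in\mathcal P_n$ with $\Phi(z)=e^{nu(z)}$ and $\|\Phi\|\le e^{\varepsilon n}$.

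Let $\Psi_i\in W_{z,0}$ interpolate $\Phi$ at the nodes other than $x_i$. Then $\|\Psi_i\|\le e^{2\varepsilon n}$, and
$$\Phi-\Psi_i=(\Phi-\Psi_i)(x_i)\,\ell_{n,i}.$$
Evaluating at $z$ gives $|\ell_{n,i}(z)|\ge\frac12e^{n(u(z)-u(x_i)-2\varepsilon)}$. This proves (b).

The upper bound in (c) follows from (7). For the lower bound, apply (b) at a maximum point of $u|_K$, and use that $\min_{i\le N}u(x_i)\to\min_Ku$ almost surely. ∎

## 6. Proofs of Theorems A, B and C

The following lemma passes from one sample size to all larger ones.

**Lemma 7.** Let $|\cdot|_*$ be a norm on $\mathcal P_n$. Suppose that, with probability at least $1-\delta$, we have $|P|_*\le S\max_{i\le M}|P(x_i)|$ for all $P\in\mathcal P_n$. Then, with probability at least $1-2\delta$,
$$|\Pi g-T|_*\le C\sqrt M\,S\sup_K|g-T|$$
for all $N\ge M$, all $g$ and all $T\in\mathcal P_n$. Here $C=2\max_Kw/\min_Kw$.

*Proof.* Split the sample sequence into blocks of length $M$. Call a block good if the assumed inequality holds for its points. By the maximal ergodic inequality, with probability at least $1-2\delta$, at least half of the first $k$ blocks are good for every $k$. Since $\lfloor N/M\rfloor\ge N/(2M)$, this gives
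$$|P|_*^2\le4MS^2\,\frac1N\sum_{i\le N}|P(x_i)|^2.$$
Apply this to $P=\Pi g-T=\Pi(g-T)$. The result follows because $\Pi$ is an orthogonal projection for the empirical inner product with weight $w^2$. ∎

We record two estimates. First, suppose $V_m\subset\operatorname{Dom}C_f$ and $|\beta|\le m$. Let $T_\beta$ be the Taylor polynomial of $g_\beta$ at $p$ of degree $n$. Expanding $e_\beta\circ f$ in the basis $(e_\alpha)$ and using Cauchy–Schwarz gives
$$\max_K|g_\beta-T_\beta|\le\|C_f|_{V_m}\|_{\rm op}\Big(\sum_{k>n}\frac{(B_1/\sigma)^{2k}}{k!}\Big)^{1/2}\le C\|C_f|_{V_m}\|_{\rm op}\frac{(B_1/\sigma)^n}{\sqrt{(n+1)!}}.\tag{8}$$
Second, let $\Delta$ be the closed polydisc of radius $\sigma$ about $p$. For every polynomial $P$ and every $k$, Parseval's identity gives
$$|J_kP|\le\sqrt{k!}\,\max_\Delta|P|.\tag{9}$$

### Proof of Theorem A(a)

The function $u$ is bounded on $K\cup\Delta$. So Theorem D(a) with $\varepsilon=1$ verifies the hypothesis of Lemma 7 for
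$$|P|_*=\max_\Delta|P|,\qquad M=r_n,\qquad S=C^n,\qquad\delta=2e^{-n^{1/3}}.$$
By (1), row $\beta$ of the error matrix is $J_m(\Pi g_\beta-T_\beta)$. Bound it by (9), Lemma 7 and (8). There are at most $r_n$ rows, and factors polynomial in $n$ are absorbed into $R^n$. ∎

### The upper bound in Theorem B

Let $f\in\mathcal F_t$ and $g=g_\beta$ with $|\beta|\le m$. Then $g$ is holomorphic on the bounded set $D_t$, and $|g|\le C$ on $D_t\cup K$, uniformly in $f$.

Fix $\varepsilon>0$ and $u(p)<s<t$. Choose $\chi\in C_c^\infty(D_t)$ with $0\le\chi\le1$ and $\chi=1$ near the compact set $\{u\le s\}$. Let $\Omega$ be a bounded open set containing $D_t$ and the $1$-neighbourhood of $K$. Lemma 4(a), with $z=p$ and $j=m$, gives $T\in\mathcal P_n$ with $J_mT=J_mg$ and
$$\int_\Omega|\chi g-T|^2e^{-2nu}\le Ce^{-2ns}.$$

Fix $\varrho\in(0,1)$ such that $u$ oscillates by at most $\varepsilon$ on every ball of radius $\varrho$. Let $x\in K$. There are two cases.

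- If $B(x,\varrho)\subset\{u\le s\}$, then $\chi g-T=g-T$ is holomorphic on that ball. The sub-mean inequality gives $|g(x)-T(x)|e^{-nu(x)}\le Ce^{-n(s-\varepsilon)}$.
- Otherwise $u\ge s-\varepsilon$ on the ball. Then $|\chi g|e^{-nu}\le Ce^{-n(s-\varepsilon)}$ there, and $|g(x)|e^{-nu(x)}$ obeys the same bound. The sub-mean inequality for $T$ gives $|T(x)|e^{-nu(x)}\le Ce^{-n(s-2\varepsilon)}$.

Thus $\|g-T\|_K\le Ce^{-n(s-2\varepsilon)}$.

For $N=r_n$, the polynomial $\Pi g-T$ interpolates $g-T$. By Theorem D(a) and Borel–Cantelli, almost surely $\|\Pi g-T\|\le Ce^{-n(s-3\varepsilon)}$ for all large $n$, uniformly in $f$. Cauchy's estimates on $B(p,\varrho)$ now give
$$|J_m(\Pi g-g)|=|J_m(\Pi g-T)|\le Ce^{n(u(p)-s+4\varepsilon)}.$$
Let $s\uparrow t$ and $\varepsilon\downarrow0$ along sequences. The upper limit for JetEDMD is then at most $e^{u(p)-t}$. JetEDMD is one of the rules $\mathcal A$, so it remains to bound $\mathcal E_n$ from below.

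### The lower bounds in Theorems B and A(b)

Let $\ell=\ell_{n+1,r_{n+1}}$ and $G(z)=(z_1-p_1)\ell(z)/\ell(p)$. This is a real polynomial of degree at most $n+2$. It vanishes at $p$ and at $x_1,\dots,x_{r_n}$, and $\partial_1G(p)=1$. By (7) and Theorem D(b), almost surely for all large $n$,
$$|G(z)|\le|z-p|\,e^{(n+1)(u(z)-u(p)+2\varepsilon)}\qquad(z\in\mathbb C^d).\tag{10}$$

For $\tau>0$ let $f_\pm=p\pm(\tau G,0,\dots,0)$. These two maps fix $p$ and produce the same data. By (1), the entry of $\mathbf C_m(f_\pm)$ with $\alpha=\beta=(1,0,\dots,0)$ equals $\pm\tau$. So every rule has error at least $\tau$ on one of them.

*Theorem B.* Replace $G$ by $G\mathbf 1_{D_t}$. This changes neither the data nor the jets at $p$, and it is unnecessary if $K\subset D_t$. By (10), the resulting maps lie in $\mathcal F_t$ for
$$\tau=c\,e^{-(n+1)(t-u(p)+2\varepsilon)}.$$
Letting $\varepsilon\downarrow0$ gives $\liminf\mathcal E_n(\mathcal F_t)^{1/n}\ge e^{u(p)-t}$. ∎

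*Theorem A(b).* Here $w=1$, so $\|P\|_H=|J_kP|$ for $P\in\mathcal P_k$. Use (9), (10) and the inequality $(kj)!\le k^{kj}(j!)^k$. They give
$$\|G^k\|_H\le\sqrt{(k(n+2))!}\,\max_\Delta|G|^k\le\big(C^n\sqrt{n!}\big)^k\qquad(1\le k\le m).$$
The function $e_\beta\circ f_\pm$ equals $(\pm\tau G/\sigma)^k/\sqrt{k!}$ if $\beta=(k,0,\dots,0)$, and it is zero otherwise. For $\tau=c^n/\sqrt{n!}$ with $c$ small, its norm is at most $2^{-k}$. Hence $f_\pm\in\mathcal G$. ∎

### Proof of Theorem C

We use three classical facts. Note that $\mathcal R\subset K$.

1. If $E\subset\mathcal R$ has Lebesgue measure at least $(1-\vartheta^d)|\mathcal R|$, then
$$\max_{\mathcal R}|P|\le\mathsf T_n\Big(\frac{1+\vartheta}{1-\vartheta}\Big)\sup_E|P|\qquad(P\in\mathcal P_n),$$
where $\mathsf T_n$ is the Chebyshev polynomial [BG].
2. For $P\in\mathcal P_n$ we have $|P(z)|\le e^{nV(z)}\max_{\mathcal R}|P|$, where $V(z)=\max_i\log|\zeta_i+\sqrt{\zeta_i^2-1}|\ge0$ and $\zeta_i=(z_i-c_i)/s_i$ [S].
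3. A function that is real-analytic near a compact subset of $\mathbb R^d$ can be approximated on that set by polynomials of degree $n$ with geometrically decaying error [S].

Fix $\varepsilon>0$. Lebesgue measure on $\mathcal R$ is absolutely continuous with respect to $\mu$. By fact 1, there is therefore $\eta>0$ such that $\mu(E)\ge1-\eta$ implies $\max_{\mathcal R}|P|\le e^{\varepsilon n}\sup_E|P|$.

The proof of Lemma 1 uses only that $\mu$ has a density, that the weight is positive and continuous, and that $\|\cdot\|$ is a norm. Apply it with weight $1$, the norm $\max_{\mathcal R}|\cdot|$, $W=\mathcal P_n$, $\gamma=1-\eta$ and $M=\kappa r_n$, where $\kappa$ is a large integer. By (3), Lemma 7 and Borel–Cantelli, almost surely, for all large $n$ and all $N\ge\kappa r_n$,
$$\max_{\mathcal R}|\Pi g-T|\le e^{2\varepsilon n}\sup_K|g-T|\qquad\text{for all }g\text{ and all }T\in\mathcal P_n.$$
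Since $V$ is continuous, fact 2 and Cauchy's estimates on a small ball about $p$ give
$$|J_m(\Pi g-T)|\le Ce^{n(V(p)+3\varepsilon)}\sup_K|g-T|.\tag{11}$$

(a) We have $e^{V(p)}\le\max(1,2B_2-2)$. Combine (11) with (8) and take $\varepsilon$ small.

(b) Now $V(p)=0$. For $g=g_\beta$, fact 3 gives $T_n\in\mathcal P_n$ with $\max_K|g-T_n|\le Ce^{-c_0n}$. By fact 2, $|T_{k+1}-T_k|\le Ce^{-c_0k/2}$ on a small complex ball about $p$. Hence $T_n$ converges on this ball to a holomorphic function. The limit agrees with $g$ on the part of $\mathcal R$ inside the ball, and so it agrees with $g$ near $p$. Therefore $|J_m(g-T_n)|\le Ce^{-c_0n/2}$. Add (11) with $T=T_n$ and $\varepsilon=c_0/6$. ∎

**Remark (continuous time).** The upper bounds use $f$ only through the functions $g_\beta$. For a vector field $F$ with $F(p)=0$, take $g_\beta=(F\cdot\nabla e_\beta)/w$ instead. The same proofs then give the upper bounds of Theorems A–C for the generator version of JetEDMD [IHIK, §5].
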